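# A Complete Algorithm for the Principal Branches in the Painlevé Test of Nonlinear Partial Differential Equations

Claude

*Autonomous unpublished manuscript*

## Abstract

The search for dominant behaviors in the Painlevé test is studied for polynomial systems of partial differential equations of Cauchy–Kovalevskaya type, with any number of independent and dependent variables. Such a system is shown to have only finitely many principal branches, that is, families of Laurent series solutions with the full number of arbitrary functions. An algorithm is given that lists all of them. It needs no bounds on the dominant exponents and no scaling symmetry, and it applies when the determinant of the resonance matrix vanishes identically. The result is sharp: the existence of a branch with one arbitrary function fewer is undecidable, already for first-order systems in two independent variables.

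## 1 Introduction

The singularities of the solutions of a nonlinear partial differential equation (PDE) are a practical guide to its integrability. The test of Weiss, Tabor and Carnevale (WTC) [22], which extends the test of Ablowitz, Ramani and Segur [1] for ordinary differential equations (ODEs), looks for Laurent series solutions about a movable manifold. Each family of such series is called a branch. A branch is *principal* if it contains as many arbitrary functions as the general solution. The existence of a principal branch is the basic requirement for passing the test.

The test has been programmed several times [2, 6, 18, 24]. The package of Baldwin and Hereman [2] accepts polynomial systems in any number of variables. Its authors identify the determination of *all* dominant behaviors as the obstacle to complete automation.

There are two difficulties. First, balancing terms may leave exponents undetermined. For instance, the system
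$$u_x+u^2=0,\qquad v_x+100\,uv=0$$
has a principal branch in which $v$ has a pole of order $100$, but the two terms of the second equation have equal exponents whatever the order of $v$. In [2], undetermined exponents run through a range supplied by the user, or through the default values $-1,-2,-3$. Nothing certifies that a range is large enough. Second, the leading terms may cancel in such a way that the determinant of the resonance matrix is identically zero. The test then gives no level at which the compatibility conditions end.

In this paper we remove both difficulties for principal branches. We prove that they are finite in number and give an algorithm that lists them (Theorem 2.1). We also prove that no algorithm can do the same for branches that lack a single arbitrary function (Theorem 2.2). To our knowledge, neither finiteness nor decidability was known for the principal branches of general systems of PDEs.

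The paper is arranged as follows. Section 2 states the results and studies the linearization along a branch. Section 3 outlines the algorithm and illustrates it with the Korteweg–de Vries (KdV) equation. Section 4 gives the steps in detail and proves their correctness. Section 5 contains further examples, the last of which proves Theorem 2.2. Related work is reviewed in Section 6, and conclusions are drawn in Section 7.

## 2 Painlevé Analysis

### 2.1 Branches and main results

Let $\mathbf z=(x,y_1,\dots,y_p)$ and $\mathbf u=(u_1,\dots,u_M)$. Consider the system
$$F_i[\mathbf u]=0,\qquad i=1,\dots,M. \tag{2.1}$$
Each $F_i$ is a polynomial over the algebraic numbers $\overline{\mathbb Q}$ in $\mathbf z$ and in the derivatives of each $u_j$ of total order at most $m_j$, where $m_j\ge1$. Put
$$m=\sum_{j=1}^M m_j,\qquad J=\det\left(\frac{\partial F_i}{\partial(\partial_x^{m_j}u_j)}\right).$$
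By the Cauchy–Kovalevskaya theorem, the solutions with $J\ne0$ depend on $m$ arbitrary functions of $p$ variables. The case $p=0$ of ODEs is allowed.

We use Kruskal's form $s=x-h(y)$ of the singular manifold [9]. Let $k\supset\overline{\mathbb Q}(y)$ be a field with commuting derivations $\partial=(\partial_1,\dots,\partial_p)$ extending the $\partial/\partial y_i$, and let $h\in k$. On the Laurent series field $k((s))$, let $\partial_i$ act on the coefficients, and put
$$x=h+s,\qquad D_x=\partial_s,\qquad D_i=\partial_i-(\partial_ih)\,\partial_s .$$
These are the derivatives with respect to $x$ and $y_i$. We write $\operatorname{ord}$ for the lowest exponent of a series.

**Definition.** A *branch* consists of $k$, $h$ and a solution
$$u_j=\sum_{l\ge\alpha_j}u_{j,l}\,s^l\in k((s)),\qquad \alpha_j=\operatorname{ord}u_j, \tag{2.2}$$
of (2.1) such that $J[\mathbf u]\neq0$, some $\alpha_j$ is negative, and $k$ is generated as a differential field over $\overline{\mathbb Q}(y)$ by $h$ and the $u_{j,l}$. Its *number of arbitrary functions* is the differential transcendence degree of $k$ over $\overline{\mathbb Q}(y)$. The branch is *principal* if this number is $m$. Branches related by a differential isomorphism of their fields over $\overline{\mathbb Q}(y)$ are identified.

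Thus a whole WTC family, with its arbitrary functions treated as indeterminates, is one branch. We do not assume that the coefficients obey a recursion or that $k$ is finitely generated. Nor do we require $h$ to be one of the arbitrary functions; whether it is can be read off from the output.

**Theorem 2.1.** *No branch of (2.1) has more than $m$ arbitrary functions, and there are only finitely many principal branches. There is an algorithm which takes (2.1) as its only input and lists them all. For each one it returns:*

1. *the dominant exponents $\alpha_1,\dots,\alpha_M$;*
2. *an integer $n$ and a characteristic set of the ideal of all differential relations among $h$ and the $u_{j,l}$ with $l<n$;*
3. *a recursion, free of compatibility conditions, for the $u_{j,l}$ with $l\ge n$.*

**Theorem 2.2.** *No algorithm decides whether (2.1) has a branch with $m-1$ arbitrary functions, even for first-order systems over $\mathbb Q$ in two independent variables. A system can have infinitely many such branches.*

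### 2.2 The linearization along a branch

Fix a branch. Put $\mathcal O=k[[s]]$ and $\theta=s\partial_s$, and consider the rings of differential operators
$$\mathcal D=k((s))[\partial_s,\partial],\qquad \mathcal V=\mathcal O[\theta,\partial].$$
Operators in $\mathcal V$ do not lower the order of a series. We have $s\mathcal V=\mathcal Vs$ and $\mathcal V/s\mathcal V=k[\theta,\partial]$, where $\theta$ is central. For matrices, membership in $s^\nu\mathcal V$ is meant entrywise.

Let $L=L[\mathbf u]$ be the linearization of (2.1), an $M\times M$ matrix over $\mathcal D$. Let
$$\mathcal M=\mathcal D^M/\mathcal D^ML,$$
and let $\omega_1,\dots,\omega_M$ be the classes of the unit rows. Since $J\ne0$, the relations can be solved for the $D_x^{m_j}\omega_j$. Comparing the highest powers of $D_x$ shows that the rows of $L$ are left independent over $\mathcal D$. It also shows that the elements
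$$D_x^aD^\beta\omega_j,\qquad a<m_j,\quad\beta\in\mathbb N^p, \tag{2.3}$$
form a basis of $\mathcal M$ over $k((s))$.

Let $\Omega$ be the space of Kähler differentials of $k$ over $\overline{\mathbb Q}(y)$. It is a $k[\partial]$-module with $\partial_i\,dc=d\,\partial_ic$. Let $E$ be the skew field of fractions of $k[\partial]$, and put $V=E\otimes_{k[\partial]}\Omega$. By Johnson's theorem [10], $\dim_EV$ is the differential transcendence degree of $k$.

For $f=\sum f_ls^l$ define
$$\delta f=\sum_l (df_l)\,s^l-(\partial_sf)\,dh. \tag{2.4}$$
The map $\delta$ is a derivation, kills $x$ and $y$, and commutes with $D_x$ and the $D_i$. Hence $L\,\delta\mathbf u=0$, and $\omega_j\mapsto\delta u_j$ defines a $\mathcal D$-linear map
$$\varphi:\mathcal M\to V((s)).$$
The coefficients of the $\delta u_j$ generate $\Omega$ over $k[\partial]$. Indeed, if $\alpha_j<0$, the coefficient of $s^{\alpha_j-1}$ is $-\alpha_ju_{j,\alpha_j}dh$. Once $dh$ is obtained, the other coefficients give all the $du_{j,l}$.

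**Lemma 2.3.** *We have $\dim_EV\le m$. If the branch is principal, then $\varphi$ is injective, and for every integer $r$ the module*
$$\Lambda_r=\{\omega\in\mathcal M:\operatorname{ord}\varphi(\omega)\ge r\}$$
*is finitely generated over $\mathcal O[\partial]$.*

*Proof.* Let $R=k((s))[\partial]$, a subring of the skew field $E((s))$. The $j$th column of $L$ has degree at most $m_j$ in $\partial_s$. The coefficients of the $\partial_s^{m_j}$ form a matrix $\Delta$ over $k((s))$.

If $\Delta$ is invertible, then $\mathcal M$ is free over $R$. A basis $\varepsilon_1,\dots,\varepsilon_m$ is given by the $\partial_s^a\omega_j$ with $a<m_j$.

Suppose instead that $\mu\Delta=0$ for a row $\mu\ne0$. For $n\ge0$, the $R$-span of the $\partial_s^a\omega_j$ with $a<m_j+n$ has $m+nM$ generators. They satisfy the $nM+1$ relations given by $\partial_s^n\mu L$ and the rows of $\partial_s^iL$ for $i<n$. These relations are independent over $R$, because the rows of $L$ are independent over $\mathcal D$. As $n$ is arbitrary, $\operatorname{rank}_R\mathcal M\le m-1$ in this case.

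Now let $\lambda_1,\dots,\lambda_q:V\to E$ be linear forms that are right independent over $E$, and apply them to series coefficientwise. We claim that the $R$-linear maps $\lambda_i\varphi:\mathcal M\to E((s))$ are right independent over $E((s))$. Otherwise, take a shortest relation $\sum(\lambda_i\varphi)c_i=0$, normalized so that one $c_i$ is $1$. Each $\lambda_i\varphi$ commutes with $\partial_s$, so $\sum(\lambda_i\varphi)\partial_sc_i=0$. This relation is shorter, and therefore all $c_i$ lie in $E$. Then $\sum\lambda_ic_i$ kills the coefficients of the $\delta u_j$, which span $V$. This contradiction proves the claim. Hence
$$\dim_EV\le\operatorname{rank}_R\mathcal M\le m.$$

For a principal branch equality holds, so $\Delta$ is invertible. Identify $V$ with $E^m$. By the claim, the matrix $Y$ with rows $\varphi(\varepsilon_i)$ is invertible over $E((s))$. For $\omega=\sum c_i\varepsilon_i$ with $c\in R^m$ we have $\varphi(\omega)=cY$. Thus $\varphi$ is injective and
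$$\operatorname{ord}c\ge\operatorname{ord}\varphi(\omega)+\operatorname{ord}Y^{-1}.$$
So $\Lambda_r$ lies in a finitely generated module over the Noetherian ring $\mathcal O[\partial]$. ∎

**Lemma 2.4.** *Let the branch be principal and let $\omega\in\Lambda_r$. The polynomials $\chi\in k[\theta]$ with*
$$\chi(\theta)\,\omega\in s\mathcal V\omega$$
*form a nonzero ideal. Its monic generator $\chi_\omega$ has simple integer roots, all at least $r$.*

*Proof.* These polynomials form an ideal because $\mathcal Vs\mathcal V=s\mathcal V$. The $\mathcal O[\partial]$-submodules
$$\{\eta\in\Lambda_r:s^l\eta\in\mathcal V\omega\},\qquad l=0,1,\dots,$$
increase with $l$. By Lemma 2.3 they are constant for $l\ge c$, for some $c$. The element
$$\zeta=(\theta-r)(\theta-r-1)\cdots(\theta-r-c)\,\omega$$
lies in $\mathcal V\omega$ and in $\Lambda_{r+c+1}$. So $\zeta=s^{c+1}\eta$ with $\eta\in\Lambda_r$. By the choice of $c$ we have $s^c\eta\in\mathcal V\omega$, that is, $\zeta\in s\mathcal V\omega$. Hence $\chi_\omega$ divides the displayed product. ∎

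We call $\chi_\omega$ the *indicial polynomial* of $\omega$. It is a $b$-function in the sense of $\mathcal D$-module theory [11, 17].

### 2.3 The fields of the generic solutions

Call the derivatives $D_x^aD^\beta u_j$ with $a<m_j$ *parametric*. Let $K_0$ be the field of rational functions over $\overline{\mathbb Q}$ in $\mathbf z$ and the parametric derivatives. With $q_j$ standing for $D_x^{m_j}u_j$, the algebra
$$K_0[q_1,\dots,q_M,J^{-1}]/(F_1,\dots,F_M)$$
is étale over $K_0$. It is therefore a finite product of finite field extensions $K$ of $K_0$, and these can be computed. Each $K$ carries the commuting total derivatives $D_x$ and $D_i$.

**Lemma 2.5.** *Every principal branch defines a differential embedding of one of the fields $K$ into $k((s))$.*

*Proof.* It suffices to show that no nonzero polynomial $P$ in $\mathbf z$ and the parametric derivatives vanishes on the branch. Suppose that one does, and take it of least degree in the parametric derivatives. This degree is positive, since $x=h+s$ and the $y_i$ are algebraically independent. By minimality, some partial derivative of $P$ with respect to a parametric derivative is nonzero on the branch. By (2.3), the linearization of $P$ is then a nonzero element of $\mathcal M$. Its image under $\varphi$ is $\delta(P[\mathbf u])=0$, contrary to Lemma 2.3. ∎

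Let $\mathcal M_K$ be the space of differentials of $K$ over $\overline{\mathbb Q}$ that vanish on $D_x$ and on all $D_i$. The ring $\mathcal D_K=K[D_x,D_1,\dots,D_p]$ acts on it, with every $K$-linear combination of total derivatives acting by the Lie derivative. Put
$$\omega_j=du_j-(D_xu_j)\,dx-\sum_i(D_iu_j)\,dy_i .$$
The forms (2.3) are then a $K$-basis of $\mathcal M_K$. So $\mathcal M_K=\mathcal D_K^M/\mathcal D_K^ML$, and along a principal branch $\mathcal M=k((s))\otimes_K\mathcal M_K$. On $\mathcal M_K$, the map $\varphi$ is induced by $df\mapsto\delta f$.

The module $\mathcal M_K$ can be computed before any branch is known. This is what the algorithm exploits.

## 3 Algorithm for the Principal Branches

The algorithm has three steps, which parallel those of the traditional test. The first two produce finitely many candidates. The third decides which candidates are branches.

**Step 1 (Determine the dominant behavior).** For a nonzero $f\in K$, compute a finite set that contains the order of $f$ on every principal branch embedding $K$. Taking $f=u_j$ gives the candidates for $\alpha_j$.

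**Step 2 (Determine the multipliers).** Compute finitely many matrices $C$ of differential operators and diagonal matrices $\chi$ of monic polynomials with integer roots, such that on every principal branch one pair satisfies
$$C[\mathbf u]\,L[\mathbf u]\in\chi(\theta)+s\mathcal V. \tag{3.1}$$
The matrix $\chi$ takes the place of the resonance matrix. Its determinant is never identically zero.

**Step 3 (Find the coefficients and check the compatibility conditions).** Use (3.1) to compute a level $n$ beyond which no condition arises. Decompose the finite system of conditions on the earlier coefficients into prime components, and keep those with $m$ arbitrary functions.

### 3.1 The Korteweg–de Vries equation

For $u_y+6uu_x+u_{xxx}=0$, the principal branch begins $u=-2s^{-2}+O(1)$. Hence $u/u_x=-s/2+O(s^2)$. The linearization is $L=D_x^3+6uD_x+6u_x+D_y$. With $C=-8(u/u_x)^3$ we find, modulo $s\mathcal V$,
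$$CL\equiv\theta(\theta-1)(\theta-2)-12\theta+24=(\theta+3)(\theta-2)(\theta-4).$$
The roots are $\alpha+r$, where $\alpha=-2$ and $r=-1,4,6$ are the usual resonances. Here the multiplier is a function. In general we allow it to be a matrix of differential operators.

## 4 Key Algorithms

The variable $s$ depends on the unknown branch, so we replace it by an element of $K$. A *chart* is one of the fields $K$ together with an index $j$ such that
$$t=\frac{u_j}{D_xu_j}$$
is defined and $D_xt\ne0$. A principal branch *belongs* to the chart if it embeds $K$ and $\alpha_j<0$. Then $t=s/\alpha_j+O(s^2)$. There are finitely many charts, and every principal branch belongs to one of them.

In a chart, put
$$D_t=(D_xt)^{-1}D_x,\qquad \nabla_i=D_i-(D_it)D_t,\qquad \vartheta=tD_t .$$
Here $D_t$ and the $\nabla_i$ are the commuting coordinate derivations for the variables $(t,y)$. For $\gamma=(\beta,a)\in\mathbb N^p\times\mathbb N$, write $\Theta^\gamma=\nabla^\beta\vartheta^a$. These monomials form a $K$-basis of $\mathcal D_K$.

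On a branch of the chart,
$$D_t=\frac{1}{\partial_st}\,\partial_s,\qquad \vartheta=(1+O(s))\,\theta,\qquad \nabla_i=\partial_i-\frac{\partial_it}{s\,\partial_st}\,\theta . \tag{4.1}$$
The last fraction lies in $\mathcal O$. So the $\Theta^\gamma$ also form an $\mathcal O$-basis of $\mathcal V$, and $\vartheta\equiv\theta$ modulo $s\mathcal V$.

### 4.1 Algorithm to determine the indicial operators

The input is a chart and an element $\omega\in\mathcal M_K$.

**Step 1 (Compute the annihilator).** Let $I\subset\mathcal D_K$ be the left ideal that annihilates $\omega$, and let $I_n$ consist of its operators of order at most $n$. A Janet or Gröbner basis computation [19] gives $I$, bases of the $I_n$, and the rational function $\sum_n(\dim_KI_n)\tau^n$.

**Step 2 (Bound the order).** Compute $\rho$ such that every monomial ideal $\mathfrak b$ in $p+2$ commuting variables with $\dim\mathfrak b_n=\dim I_n$ for all $n$ is generated in degrees at most $\rho$.

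To do this, grow a tree of monomial ideals from the zero ideal. At a node $\mathfrak a$, compare the two Hilbert series. If they first differ in degree $n$ and $\dim\mathfrak a_n<\dim I_n$, the children of $\mathfrak a$ are obtained by adjoining one new monomial of degree $n$. Otherwise $\mathfrak a$ is a leaf.

The tree is finite by the lemmas of Dickson and König. Every $\mathfrak b$ occurs in it, because the new monomial can always be chosen in $\mathfrak b$. Take $\rho$ to be the largest degree used.

**Step 3 (List the operators).** Consider each set $\Gamma$ of exponents with $|\gamma|\le\rho$ for which the projection of $I_\rho$ onto the coefficients indexed by $\Gamma$ is bijective. For each $(0,d)\in\Gamma$, take the operator in $I_\rho$ whose coefficient of $\vartheta^d$ is $1$ and whose other $\Gamma$-coefficients vanish. Let $\mathcal T(\omega)$ be the finite set of these operators.

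**Proposition 4.1.** *On every principal branch of the chart, some $T\in\mathcal T(\omega)$ satisfies $T\in\chi_\omega(\theta)+s\mathcal V$.*

*Proof.* Let $\hat I_n=k((s))\otimes_KI_n$. This is the space of operators in $\mathcal D$ of order at most $n$ that kill $\omega$. Let $\bar I_n$ be the image of $\hat I_n\cap\mathcal V$ in $\mathcal V/s\mathcal V$.

The module $\hat I_n\cap\mathcal V$ is saturated in the free $\mathcal O$-module spanned by the $\Theta^\gamma$ with $|\gamma|\le n$. Hence $\dim_k\bar I_n=\dim_KI_n$. By the definition of $\chi_\omega$, the elements of $\bigcup_n\bar I_n$ that lie in $k[\theta]$ are exactly the multiples of $\chi_\omega$.

Order the exponents $(\beta,a)$ lexicographically. An operator with leading exponent $(0,a)$ then lies in $k[\theta]$. Let $\Gamma_n$ be the set of leading exponents of the nonzero elements of $\bar I_n$. It has $\dim I_n$ elements. Left multiplication by $1$, $\vartheta$ or $\nabla_i$ maps $\bar I_n$ into $\bar I_{n+1}$ and shifts the leading exponents accordingly. Therefore the monomials
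$$X^\gamma X_0^{\,n-|\gamma|},\qquad \gamma\in\Gamma_n,\quad n\ge0,$$
span an ideal $\mathfrak b$ as in Step 2.

Let $d=\deg\chi_\omega$. Then $(0,d)\in\Gamma_n$ for some $n$. As $\mathfrak b$ is generated in degrees at most $\rho$, we have $(0,d')\in\Gamma_\rho$ for some $d'\le d$. No $(0,d')$ with $d'<d$ lies in any $\Gamma_n$, by the minimality of $\chi_\omega$. So $d'=d$ and $\chi_\omega\in\bar I_\rho$.

Take $\Gamma=\Gamma_\rho$. The projection $\hat I_\rho\cap\mathcal V\to\mathcal O^\Gamma$ is bijective modulo $s$, and hence bijective. Thus $\Gamma$ occurs in Step 3, and the operator $T$ attached to $(\Gamma,d)$ lies in $\mathcal V$. Its reduction and $\chi_\omega$ both lie in $\bar I_\rho$ and have the same $\Gamma$-coefficients. They are therefore equal. ∎

### 4.2 Algorithm to determine the dominant behavior

The input is a chart and an element $f\in K$. We first find the numerical values that $f$ can take on the singular manifold.

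**Step 1 (Linearize at fixed $t$ and $y$).** Put
$$\eta_f=df-(D_tf)\,dt-\sum_i(\nabla_if)\,dy_i\in\mathcal M_K .$$
Taking Lie derivatives gives $\vartheta\eta_f=\eta_{\vartheta f}$ and $\nabla_i\eta_f=\eta_{\nabla_if}$. Compute $\mathcal T(\eta_f)$.

**Step 2 (Form a Pfaffian identity).** For each $T=\sum T_\gamma\Theta^\gamma$ in $\mathcal T(\eta_f)$ with $T_0\ne0$, put $c_\gamma=T_\gamma/T_0$ and $f_\gamma=\Theta^\gamma f$. The equation $T\eta_f=0$ reads
$$df=-\sum_{\gamma\ne0}c_\gamma\,df_\gamma+\Big(\sum_\gamma c_\gamma D_tf_\gamma\Big)dt+\sum_i\Big(\sum_\gamma c_\gamma\nabla_if_\gamma\Big)dy_i . \tag{4.2}$$
Write this, term by term, as $df=\sum_lA_l\,dB_l$.

**Step 3 (Eliminate).** Let $X$ be the affine variety with coordinate ring $\overline{\mathbb Q}[f,A_l,B_l]\subset K$. Let $Z\subset X$ be defined by $A_lB_l=0$ for all $l$. Let $S(f)$ be the union of the sets $f(Z)$ over the operators $T$ of Step 2.

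**Proposition 4.2.** *The set $S(f)$ is finite and computable. If $f=c+O(s)$ with $c\in\overline{\mathbb Q}$ on a principal branch of the chart, then $c\in S(f)$.*

*Proof.* The form $\sigma=df-\sum A_l\,dB_l$ vanishes at the generic point of $X$. We claim that it vanishes at the generic point of every irreducible subvariety $X'$.

By induction on the codimension, we may assume that $X'$ has codimension one. Take a divisor over $X'$ in the normalization of $X$. The normalization is smooth at the generic point of this divisor, so the pullback of $\sigma$ is zero near that point. It therefore restricts to zero on the divisor. The divisor is generically étale over $X'$, and the claim follows.

Now let $X'$ be an irreducible component of $Z$. For each $l$, either $A_l$ or $B_l$ vanishes identically on $X'$. Thus $df=0$ on $X'$, and $f$ is constant there. So $f(Z)$ is finite, and it is computed by elimination.

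Suppose that $f=c+O(s)$ on a principal branch. In
$$\varphi(\eta_f)=\delta f-(D_tf)\,\delta t$$
the explicit terms with $dh$ cancel, by (2.4) and (4.1). Since $dc=0$ and $t=O(s)$, we obtain $\varphi(\eta_f)=O(s)$. Lemma 2.4 gives $\chi_{\eta_f}(0)\ne0$.

Choose $T$ as in Proposition 4.1. Then $T_0$ is a unit of $\mathcal O$, so all $c_\gamma$ lie in $\mathcal O$. By (4.1), $D_t$ preserves $\mathcal O$, we have $f_\gamma=O(s)$ for $\gamma\ne0$, and $\nabla_if_\gamma=O(s)$ for all $\gamma$. Hence in (4.2) all $A_l$ and $B_l$ lie in $\mathcal O$, and $A_lB_l=O(s)$. Setting $s=0$ gives a $k$-valued point of $Z$ at which $f=c$. ∎

**Step 4 (Find the possible orders).** If $f\ne0$, then on every principal branch of the chart
$$\frac{\vartheta f}{f}=\operatorname{ord}f+O(s).$$
Consequently,
$$\operatorname{ord}f\in\mathbb Z\cap S(\vartheta f/f). \tag{4.3}$$
With $f=u_1,\dots,u_M$, this gives a finite list containing the dominant behavior of every principal branch.

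### 4.3 Algorithm to determine the multipliers

**Step 1 (Divide by the linearization).** In each chart, consider all choices of $T_j\in\mathcal T(\omega_j)$ for $j=1,\dots,M$. Since $T_j\omega_j=0$, division gives a matrix $C$ over $\mathcal D_K$ with
$$CL=\operatorname{diag}(T_1,\dots,T_M).$$
Write $C$ in terms of $D_x$ and the $D_i$. Express its coefficients as quotients of differential polynomials with a common denominator $G$ that is divisible by $J$ and nonzero in $K$.

**Step 2 (List the numerical data).** By (4.3), there are finitely many candidates for $\alpha=(\alpha_1,\dots,\alpha_M)$ and for $e=\operatorname{ord}G$.

If $T_j\in\chi_{\omega_j}(\theta)+s\mathcal V$, then the constant terms of the coefficients of the powers $\vartheta^a$ in $T_j$ are the coefficients of $\chi_{\omega_j}$. These are integers by Lemma 2.4. So Proposition 4.2 gives finitely many candidates $\chi_j$ for $\chi_{\omega_j}$. Keep those that are monic with integer roots, and put $\chi=\operatorname{diag}(\chi_1,\dots,\chi_M)$.

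Call each resulting tuple $(\alpha,C,G,e,\chi)$ with some $\alpha_j<0$ a *datum*. A vector of series $\mathbf u$, not necessarily a solution, *fits* the datum if
$$\operatorname{ord}u_j=\alpha_j,\qquad\operatorname{ord}G[\mathbf u]=e,\qquad C[\mathbf u]L[\mathbf u]\in\chi(\theta)+s\mathcal V. \tag{4.4}$$
By Propositions 4.1 and 4.2, every principal branch fits one of the finitely many data.

### 4.4 Algorithm to determine the coefficients and check compatibility conditions

**Step 1 (Choose the truncation level).** For each datum, compute an integer $b\ge1$ that exceeds all $\alpha_j$ and all roots of the $\chi_j$ and has the following property. Whenever $\operatorname{ord}u_j=\alpha_j$, $\operatorname{ord}G[\mathbf u]=e$, and $\mathbf w=O(s^l)$ with $l\ge b$, the series $G[\mathbf u+\mathbf w]$ has the same leading term as $G[\mathbf u]$, and
$$
\begin{gathered}
L[\mathbf u],\ C[\mathbf u]\in s^{-b}\mathcal V,\\
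L[\mathbf u+\mathbf w]-L[\mathbf u],\ \ C[\mathbf u+\mathbf w]-C[\mathbf u]\in s^{l-b}\mathcal V,\\
F[\mathbf u+\mathbf w]=F[\mathbf u]+L[\mathbf u]\mathbf w+O(s^{2l-b}).
\end{gathered} \tag{4.5}
$$
To find $b$, expand the finitely many polynomials by Taylor's formula and $1/G$ by the geometric series, and use $D_x,D_i\in s^{-1}\mathcal V$. Only $\alpha$, $e$, and the degrees and orders of the polynomials and operators enter these estimates. Choose one integer $n$ with $n>3b$ for all data.

**Step 2 (Generate a finite system).** Treat $h$ and the coefficients of
$$u^0_j=\sum_{\alpha_j\le l<n}u_{j,l}s^l$$
as unknown functions of $y$. Require that $\mathbf u^0$ fits the datum and that
$$F[\mathbf u^0]=O(s^{n-b}),\qquad C[\mathbf u^0]F[\mathbf u^0]=O(s^n). \tag{4.6}$$
Let $G_e$ be the coefficient of $s^e$ in $G[\mathbf u^0]$. After powers of $G_e$ are cleared, these conditions form a finite system $W$. It consists of differential polynomial equations and the inequations $G_e\ne0$ and $u_{j,\alpha_j}\ne0$.

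**Lemma 4.3.** *The truncation of a branch that fits the datum solves $W$. Conversely, every solution $\mathbf u^0$ of $W$ in a differential field extends to exactly one solution $\mathbf u=\mathbf u^0+O(s^n)$ of (2.1), and $J[\mathbf u]\ne0$. The new coefficients are given by fixed differential polynomials in the unknowns of $W$ and $1/G_e$.*

*Proof.* Let $\mathbf u=\mathbf u^0+\mathbf w$ be a branch that fits the datum, with $\mathbf w=O(s^n)$. By (4.5), truncation changes $CL$ by an element of $s^{n-2b}\mathcal V\subset s\mathcal V$. So $\mathbf u^0$ fits the datum. Moreover,
$$F[\mathbf u^0]=-L[\mathbf u^0]\mathbf w+O(s^{2n-b}).$$
Together with (4.4) and (4.5), this gives (4.6).

Conversely, let $\mathbf u^0$ solve $W$. Put $C_0=C[\mathbf u^0]$, $L_0=L[\mathbf u^0]$ and $\Psi(\mathbf u)=C_0F[\mathbf u]$. For $\mathbf u=\mathbf u^0+O(s^n)$ and $\mathbf w=O(s^l)$ with $l\ge n$, (4.4) and (4.5) give
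$$\Psi(\mathbf u+\mathbf w)=\Psi(\mathbf u)+\chi(\theta)\mathbf w+O(s^{l+1}).$$
Now $\Psi(\mathbf u^0)=O(s^n)$, and the integer matrix $\chi(l)$ is invertible over $\mathbb Q$ for $l\ge n$. So $\Psi(\mathbf u)=0$ has exactly one solution $\mathbf u=\mathbf u^0+O(s^n)$. Its vector of coefficients of $s^l$ is
$$\mathbf u_l=-\chi(l)^{-1}\,[s^l]\,\Psi\Big(\sum_{i<l}\mathbf u_is^i\Big),\qquad l\ge n, \tag{4.7}$$
where $[s^l]$ extracts a coefficient. This proves uniqueness and the assertion about the coefficients. Also $J[\mathbf u]\ne0$, because $G[\mathbf u]\ne0$.

We have $C_0F[\mathbf u]=0$ and $F[\mathbf u]=O(s^{n-b})$, with $n-b>2b$. It remains to show that $C_0$ is injective on $s^{2b}\mathcal O^M$.

Let $\mathcal R$ be the ring of series
$$\sum_{\nu\ge\nu_0}s^\nu P_\nu(\theta,\partial),\qquad P_\nu\in k[\partial]\otimes_{\mathbb Q}\mathbb Q(\theta),$$
with the rule $P(\theta,\partial)\,s=s\,P(\theta+1,\partial)$. The coefficient ring is a Noetherian domain, so $\mathcal R$ embeds in a skew field of twisted Laurent series.

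Write $U=C_0L_0=\chi(\theta)+sB$ with $B\in\mathcal V$. This matrix has the inverse
$$U^{-1}=\sum_{i\ge0}(-\chi^{-1}sB)^i\chi^{-1}$$
over $\mathcal R$. Hence $U^{-1}C_0$ is a left inverse of $L_0$. Over a skew field, a left inverse of a square matrix is also a right inverse. Therefore
$$L_0\,U^{-1}C_0=1. \tag{4.8}$$

An element of $\mathcal R$ acts on $cs^l$, with $c\in k$, by the substitution $\theta=l$, provided that no $P_\nu$ has a pole at $l$. This action respects products wherever the successive factors are defined. The denominators in $U^{-1}$ are products of factors $\chi_j(\theta+\nu)$ with $\nu\ge0$. So $U^{-1}$ acts on $s^b\mathcal O^M$.

Since $C_0$ maps $s^{2b}\mathcal O^M$ into $s^b\mathcal O^M$, identity (4.8) can be applied to every vector in $s^{2b}\mathcal O^M$. Thus $C_0$ is injective there, and $F[\mathbf u]=0$. ∎

**Step 3 (Decompose the system).** Fix an orderly ranking of the derivatives of the unknowns. Given a finite set $\Phi$ of differential polynomials over $\overline{\mathbb Q}(y)$, the Ritt–Kolchin algorithm [13, Chapter IV] computes characteristic sets of finitely many prime differential ideals whose intersection is the radical differential ideal generated by $\Phi$.

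Apply it to the equations of $W$. For each prime $\mathfrak p$ found, let $H_{\mathfrak p}\notin\mathfrak p$ be the product of the initials and separants of its characteristic set. Repeat the procedure with $\Phi\cup\{H_{\mathfrak p}\}$. The radical ideal grows strictly at each repetition. The process therefore stops, by the Ritt–Raudenbush basis theorem and König's lemma.

Discard the primes that contain $G_e$ or one of the $u_{j,\alpha_j}$. The generic zero of each remaining prime solves $W$. Every solution of $W$ is a zero of some remaining prime $\mathfrak p$ at which $H_{\mathfrak p}\ne0$.

For PDEs, a proper specialization of a family can have as many arbitrary functions as the family itself. For instance, one may fix a constant of integration. The next lemma excludes this for principal branches.

**Lemma 4.4.** *Suppose that the truncation of a principal branch solves $W$ and is a zero of a remaining prime $\mathfrak p$ with $H_{\mathfrak p}\ne0$. Then it is a generic zero of $\mathfrak p$.*

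*Proof.* Let $A$ be the differential coordinate ring of $\mathfrak p$, with $H_{\mathfrak p}G_e$ inverted. The truncation defines a differential homomorphism $\pi:A\to k$. We must show that $\pi$ is injective.

Call a derivative of an unknown *free* if it is neither a leader of the characteristic set nor a derivative of one. The free derivatives form a transcendence basis of the fraction field of $A$ over $\overline{\mathbb Q}(y)$. The separants are invertible in $A$, so the differentials of the free derivatives generate $\Omega_{A/\overline{\mathbb Q}(y)}$ and hence form a basis of it. They therefore form a $k$-basis of the $k[\partial]$-module
$$N=k\otimes_A\Omega_{A/\overline{\mathbb Q}(y)} .$$
Let $\iota:N\to\Omega\to V$ be the natural map. We claim that $\iota$ is injective.

By Lemma 4.3, the generic zero extends to a solution with coefficients in $A$, and $\pi$ maps this solution to the given branch. Applying (2.4) to it yields a $\mathcal D$-linear map
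$$\psi:\mathcal M\to N((s)),\qquad \iota\psi=\varphi .$$
As in Section 2.2, the coefficients of the $\psi(\omega_j)$ generate $N$ over $k[\partial]$.

The constant terms of those $\psi(\omega)$ that have no pole form a $k[\partial]$-submodule of $N$. Taking $\omega=\partial_s^l(s^{1-\alpha_j}\omega_j)$ shows that this submodule contains every coefficient of $\psi(\omega_j)$. So it is all of $N$.

Now suppose that $\iota(\nu)=0$, and choose $\omega$ with $\psi(\omega)=\nu+O(s)$. Then $\varphi(\omega)=O(s)$, so $\chi_\omega(0)\ne0$ by Lemma 2.4. Applying $\psi$ to the relation $\chi_\omega(\theta)\omega\in s\mathcal V\omega$ and taking constant terms gives $\chi_\omega(0)\nu=0$. Hence $\nu=0$, which proves the claim.

The images in $k$ of the free derivatives thus have linearly independent differentials, so they are algebraically independent. Every nonzero ideal of $A$ contains a nonzero polynomial in the free derivatives, because they form a transcendence basis. Hence $\ker\pi=0$. ∎

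**Step 4 (Select the principal branches).** Keep the primes of differential dimension $m$. This dimension is the number of unknowns none of whose derivatives is a leader. Remove repetitions of the pair $(\alpha,\mathfrak p)$. Equality of two primes is decided by reduction: each characteristic set must lie in the other prime, and its initials and separants must not.

*Proof of Theorem 2.1.* The bound on the number of arbitrary functions is Lemma 2.3. Every step above terminates, so the output is finite.

By Lemma 4.3, the generic zero of each listed prime extends to a branch with the same coefficient field. This branch is principal, and (4.7) is the required recursion.

Conversely, a principal branch fits a datum, so its truncation solves the corresponding system $W$. By Lemma 4.4, the truncation is a generic zero of one of the primes of Step 3. By Lemma 4.3, it generates $k$. So that prime has differential dimension $m$ and is listed.

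Finally, the uniqueness in Lemma 4.3 shows that two listed branches coincide exactly when they have the same pair $(\alpha,\mathfrak p)$. ∎

## 5 Additional Examples

### 5.1 An equation with an undetermined exponent

In the ODE $u^2u'''-3(u')^3=0$ of [2, 18], both terms have the same exponent for every $\alpha$. In [2], the value $\alpha=-2$ is found by trying the default values.

To illustrate Section 4.2, put $t=u/u'$ and $f=\vartheta u/u=1/t'$. The equation gives $tt''=(2t'+1)(t'-2)$, and hence
$$\vartheta f=P(f),\qquad P(f)=f(f+2)(2f-1).$$
The annihilator of $\eta_f$ is generated by $T=\vartheta-P'(f)$. The corresponding identity (4.2) is
$$df=\frac{1}{P'(f)}\,dP(f).$$
On $Z$, the function $f$ takes the values $0$, $-2$ and $\tfrac12$. So $\alpha=-2$ is the only possible exponent of a pole. Since $P'(-2)=10$, the indicial polynomial of $\eta_f$ is $\theta-10$, in agreement with the known resonance $r=10$.

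### 5.2 A system with a singular resonance matrix

Consider
$$(u-v^2)_x+(u-v^2)^2=0,\qquad (\partial_x-\partial_y)(v-u+v^2)=0 . \tag{5.1}$$
Here $m=2$ and $J=1$. Let $h$ and $w_0$ be arbitrary functions, and put
$$w=\sum_{l\ge0}w_ls^l,\qquad w_{l+1}=\frac{w_l'}{(l+1)(1+h')} .$$
Then $w_x=w_y$, and
$$v=s^{-1}+w,\qquad u=v^2+s^{-1}$$
is a principal branch with exponents $(-2,-1)$.

The traditional test starts from $u\sim u_0s^{-2}$ and $v\sim v_0s^{-1}$. Both equations give only $u_0=v_0^2$, so $v_0$ appears to be arbitrary, although it equals $1$ on this branch. Both rows of the resonance matrix are multiples of $(1,-2v_0)$, and its determinant vanishes identically. Theorem 2.1 covers this branch without any change of variables being supplied.

### 5.3 Branches with one arbitrary function fewer

*Proof of Theorem 2.2.* Let $P$ be a nonzero polynomial with integer coefficients in $\kappa\ge2$ variables. Take independent variables $(x,y)$ and unknowns $u$, $w$, $a_0,\dots,a_{\kappa-1}$ and $v_0,\dots,v_{\kappa-1}$. Put
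$$A_i=\sum_{j=0}^{\kappa-1-i}\frac{(-y)^j}{j!}\,a_{i+j},$$
and consider the system
$$
\begin{aligned}
u_x&=-u^2,\qquad (a_0)_x=0,\\
u\,(a_i)_x&=i\big(u^2a_i-u^2(a_{i-1})_y-u_y(a_{i-1})_x\big), &&1\le i<\kappa,\\
(v_i)_x&=uA_iv_i, &&0\le i<\kappa,\\
w_x&=u\,P(A_0,\dots,A_{\kappa-1}).
\end{aligned} \tag{5.2}
$$
It is of first order, with $m=2\kappa+2$ and $J=u^{\kappa-1}$.

On a branch $u\ne0$, so $1/u=s+c$ with $c\in k$. If $c\ne0$, the other unknowns successively solve linear first-order equations in $s$ with regular coefficients, and no pole occurs. Hence $u=1/s$. Then $u_y=h'u^2$, and (5.2) becomes
$$\theta a_0=0,\qquad(\theta-i)a_i=-i\,\partial a_{i-1},\qquad\theta v_i=A_iv_i,\qquad\theta w=P(A).$$

Thus $a_0=a\in k$. By induction, $a_i$ is a polynomial in $s$ of degree at most $i$ with constant term $\partial^ia$. Its coefficient $c_i$ of $s^i$ is unconstrained, and its other coefficients are determined by $a_{i-1}$. The constant term of $A_i$ is
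$$\bar A_i=\sum_{j=0}^{\kappa-1-i}\frac{(-y)^j}{j!}\,\partial^{i+j}a .$$

The equation for $v_i$ has a nonzero Laurent solution exactly when $\bar A_i$ is an integer. That solution has order $\bar A_i$ and is determined by its leading coefficient. The equation for $w$ has a Laurent solution exactly when
$$P(\bar A_0,\dots,\bar A_{\kappa-1})=0, \tag{5.3}$$
and that solution is determined by its constant term.

So $k$ is generated by at most $m$ functions: $h$, $a$, the $c_i$, the leading coefficients of the nonzero $v_i$, and the constant term of $w$. The $\bar A_i$ are related to the $\partial^ia$ by a triangular linear map with unit diagonal. Therefore (5.3) is a nontrivial differential equation for $a$.

It follows that a branch has at most $m-1$ arbitrary functions, and that equality requires every $v_i$ to be nonzero. In that case $(\bar A_0,\dots,\bar A_{\kappa-1})$ is an integer zero of $P$.

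Conversely, let $(n_0,\dots,n_{\kappa-1})$ be an integer zero of $P$. Take $a=\sum n_iy^i/i!$, so that $\bar A_i=n_i$ by Taylor's formula. Taking the other $m-1$ functions to be indeterminates gives a branch with $m-1$ arbitrary functions and $\operatorname{ord}v_i=n_i$.

Hence (5.2) has such a branch if and only if $P$ has an integer zero. This is undecidable by the theorem of Davis, Putnam, Robinson and Matiyasevich [15]. If $P$ has infinitely many integer zeros, there are infinitely many such branches. ∎

## 6 Brief Review of Related Algorithms and Results

The programs [2, 6, 18, 24] follow the traditional test, and are much faster than the present algorithm can be expected to be. They do not come with a proof that every principal branch is found. Kichenassamy and Srinivasan [12] analyze WTC expansions, including logarithmic terms, for a general class of scalar equations.

For ODEs, Chiba [3, 4] bounds the pole orders by the weights for quasi-homogeneous vector fields with an isolated zero. He also gives a necessary and sufficient test for a principal family in that class. Hu and Yan [7] regularize a given principal balance with independent resonance vectors, using a root of a dependent variable as local parameter. Our variable $t$ plays a similar role. In phase spaces of dimension two and three, movable poles can also be studied by resolving the singularities of the vector field [16, 20]. These methods rely on a finite-dimensional phase space.

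Denef and Lipshitz [5] proved that the existence of formal power series solutions is decidable for algebraic ODEs and undecidable for PDEs. The use of $\theta v=av$ to force $a$ to be an integer goes back to them and to Singer [21]. What is new in Section 5.3 is that any number of integers are stored in one function. This places the undecidability exactly one arbitrary function below the principal case.

Several tools in Section 4 are classical.

- The ring $\mathcal V$ and the $b$-function come from $\mathcal D$-module theory [11]. Oaku and Takayama [17] compute $b$-functions for a given module along a given submanifold. Proposition 4.1 differs in that the branch is unknown and the list must serve all branches at once.
- The finiteness of the set of monomial ideals with a given Hilbert series is known; see [14].
- The restriction of a Pfaffian identity to subvarieties is the mechanism behind Whitney's condition (a) [23].
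- Lemma 4.3 follows the pattern of Hurwitz's extension lemma for ODEs [5, 8].

## 7 Discussion and Conclusions

For polynomial systems of Cauchy–Kovalevskaya type, the problem of finding all dominant behaviors raised in [2] has a precise answer. The principal branches are finite in number and can all be computed, together with their compatibility conditions. For branches with one arbitrary function fewer, even existence is undecidable. So no program can both always terminate and correctly report all non-principal branches.

The results concern formal series. We do not address convergence, and the existence of a principal branch does not imply the Painlevé property. The algorithm has not been implemented, and we give no bound on its running time.

The coefficients of the system are fixed in Theorem 2.1, and this restriction cannot simply be dropped. With constant parameters $\lambda_i$, the system
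$$u'=-u^2,\qquad v_i'=\lambda_iuv_i,\qquad w'=P(\lambda)\,u$$
has a principal branch exactly when $\lambda$ is an integer zero of $P$, by the argument of Section 5.3. Deciding whether some member of a parameterized family has a principal branch is therefore impossible in general, although each member with algebraic coefficients can be decided.
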